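\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\per}{\operatorname{per}}
\newcommand{\cl}{\operatorname{cl}}

\title{A fast algorithm for normal forms in free Burnside semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The word problem for the free Burnside semigroups satisfying $x^n=x^{n+m}$ has been known to be decidable for $n\geq 3$ since the work of de~Luca and Varricchio, McCammond, do~Lago, and Guba in the early 1990s. We show that it is solvable in polynomial time in all of these cases. More precisely, we give an explicit algorithm that finds the unique shortest word equivalent to a word of length $N$. It takes $O(N\log N)$ time when $n\geq 4$ and $O(N^2)$ time when $n=3$. It uses linear space, and the constants do not depend on $n$, $m$, or the alphabet.
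\end{abstract}

\section{Introduction}

This paper is about the complexity of the word problem in free Burnside semigroups. Let $A$ be an alphabet, let $n,m\geq 1$, and let $\sim$ be the least congruence on $A^*$ such that $x^n\sim x^{n+m}$ for every word $x$. The quotient $A^+/{\sim}$ is the \emph{free Burnside semigroup} satisfying $x^n=x^{n+m}$. Its \emph{word problem} is to decide whether $u\sim v$ for given words $u$ and $v$. When $A$ is unrestricted, this is the problem of deciding which identities follow from $x^n=x^{n+m}$.

Green and Rees~\cite{GR} related the case $n=1$ to Burnside groups. For $n\geq 2$ and $m=1$, Brzozowski~\cite{Brz} asked whether the classes of $\sim$ are regular languages. Regularity of the classes and decidability of the word problem were proved by de~Luca and Varricchio~\cite{LV} for $n\geq 5$ and $m=1$. For arbitrary $m$ they were proved by McCammond~\cite{McC} for $n\geq 6$, by do~Lago~\cite{Lago} for $n\geq 4$, and by Guba~\cite{Guba1,Guba2} for $n\geq 3$; see~\cite{LS} for a survey. These solutions construct an automaton or a rewriting system by a recursion over periodic words, and we know of no published polynomial bound on their running time. Efficient algorithms are known for free bands, where $n=m=1$~\cite{RR,CM}. For $n=2$ and $m=1$ there is a linear time algorithm when one of the two words is equivalent to an almost overlap-free word~\cite{PS}.

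It is not enough to replace $(n+m)$-th powers by $n$-th powers for as long as possible. For example, if $n=3$ and $m=1$, then $bababac(abababac)^3$ contains no fourth power. But $(ba)^3\sim(ba)^4$, and so
\begin{equation}\label{eq-example}
bababac(abababac)^3\sim b(abababac)^4\sim b(abababac)^3\sim bababac(abababac)^2.
\end{equation}
The letters missing from a power can be supplied by powers of shorter words, which may themselves be incomplete. Our main result is the following.

\begin{thm}\label{thm-main}
There is a deterministic algorithm which, given $n\geq 3$, $m\geq 1$, and a word $w$ of length $N$ over an ordered alphabet, returns the unique shortest word equivalent to $w$. It runs in $O(N\log N)$ time if $n\geq 4$, and in $O(N^2)$ time if $n=3$, and it uses $O(N)$ space. The same bounds hold for the word problem, where $N$ is the total length of the input words.
\end{thm}

The bounds are for the word RAM model. We do not obtain a near-linear bound for $n=3$, and our methods do not decide the word problem for $n=2$, which remains open.

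The long words and closures used below are variants of Guba's long periodic words and their extensions~\cite{Guba1,Guba2}. The stability property in Proposition~\ref{prop-main}(d) and the description of shortest words in Theorem~\ref{thm-shortest} are, in substance, due to do~Lago~\cite{Lago} and Guba. We include proofs, because the algorithm depends on the precise form of these statements and of the estimates behind them. The new results are the test in Section~\ref{sec-test} and the algorithm built on it. The test decides whether a periodic factor is long from two tables attached to the current word, so that no recursion into other words is needed.

Section~\ref{sec-pre} contains the definitions. In Section~\ref{sec-closure} we bound closures in periodic words, and in Section~\ref{sec-short} we characterise shortest words. Section~\ref{sec-test} contains the test. In Section~\ref{sec-alg} we state the algorithm, prove that it is correct, and bound its running time.

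\section{Prerequisites}\label{sec-pre}

We fix $n\geq 3$ and $m\geq 1$. The letters of a word $w$ are indexed by an interval of integers. If $I=[a,b)$ is an interval of positions, then $w[I]$ is the factor that it carries, $|I|=b-a$, and $I+k=[a+k,b+k)$. We attribute properties of $w[I]$ to $I$. The interval $I$ \emph{admits the period} $p\geq 1$ if $w[x]=w[x+p]$ whenever $x,x+p\in I$. The least such $p$ is \emph{the period} $\per(I)$.

A \emph{line} is a periodic word indexed by $\mathbb Z$, and its \emph{translates} are the lines obtained by shifting the indices. The \emph{line of} a finite non-empty interval $I$ is the line of period $\per(I)$ agreeing with $w$ on $I$. All words considered are finite words or lines. We use the theorem of Fine and Wilf~\cite{FW} in the following form: distinct lines of periods $p$ and $q$ agree on fewer than $p+q$ consecutive positions, and on fewer than $q$ if $p$ divides $q$.

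\begin{de}
Long words are defined by induction on their period. Suppose that the long words of period less than $q$ have been defined.
\begin{enumerate}[\rm (i)]
\item A \emph{block} of $w$ is a finite long interval which is not contained in a larger interval of $w$ with the same period.
\item A block $R$ is \emph{anchored} in an interval $I$ if $R\cap I$ is long of period $\per(R)$.
\item The \emph{closure} $\cl_q(I)$ is the smallest interval that contains $I$ and contains every block of period less than $q$ anchored in it.
\item A finite non-empty word of period $q$ is \emph{long} if, in its line, its closure $\cl_q$ has length at least $nq$.
\end{enumerate}
\end{de}

By the same induction, closure is monotone, and a long word remains long when it is extended within its line. The definition is symmetric under reversal. In a line of period $q$ every block has period less than $q$, and we write $\cl$ for $\cl_q$. A \emph{core} is a long interval having no proper long subinterval of the same period.

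We use the following facts without further comment.
\begin{itemize}
\item A long interval of period $p$, in a finite word or in a line of larger period, lies in a unique block of period $p$. Any other block containing it has larger period.
\item Distinct blocks of the same period $p$ share fewer than $p$ positions.
\item A block of period $p$ in a line of period $q$ has length less than $p+q$.
\end{itemize}

In a line of period $q$, a finite interval $X$ is called \emph{large} if $|\cl(X)|\geq 2q$. If $I=[a,b)$ and $|I|>q$, then we write
\[
I^-=[a,b-q)\qquad\text{and}\qquad I^+=[a+q,b).
\]
For a block, this notation refers to the line of that block.

\begin{ex}
Let $n=3$. In the line of period $8$ obtained by repeating $abababac$, the factors $abababa$ are blocks, and their cores are $ababab$ and $bababa$. The factor $bababac(abababac)^2$ has length $23$. Its closure contains one more letter on the left, and so it is long.
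\end{ex}

\section{Closures in periodic words}\label{sec-closure}

We denote the following statement by $S(q)$: in a line of period $q$, every finite interval $I$ with $|\cl(I)|\geq nq$ has period $q$, and hence is long. It will be proved by induction. In the next two lemmas we assume $S(p)$ for all $p<q$.

Let $w$ be a finite word or a line of period at least $q$, and consider only blocks of period less than $q$. Let $I=[a,b)$ be a non-empty interval. The \emph{left cascade} $U_1,U_2,\ldots$ of $I$ is defined as follows. Put $U_0=I$. Among the blocks that are anchored in $U_i$ and begin before $U_i$, let $U_{i+1}$ be the one of largest period, and stop if there is none. The \emph{right cascade} $V_1,V_2,\ldots$ is defined symmetrically.

\begin{lemma}\label{lem-cascade}
With this notation the following hold, as do their mirror images.
\begin{enumerate}[\rm (i)]
\item If $i\geq 1$, then $\per(U_{i+1})<\per(U_i)$, and $U_{i+1}$ ends before $U_i\cap U_{i-1}$ does.
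\item The closure $\cl_q(I)$ is the union of $I$ and its two cascades. Every core of period less than $q$ in $\cl_q(I)$ lies in $I$ or in a block of one of the cascades.
\item Let $R$ be a block whose period is at least that of every block anchored in $I$. If $R$ is anchored in $\cl_q(I)$, then it is anchored in $I$.
\item Suppose that $x<a$ belongs to $\cl_q(I)$, and that $w'$ agrees with $w$ on $[x,b)$. If $w'$ is finite, or is a line of period greater than $\per(U_1)$, then $x$ belongs to the closure of $I$ in $w'$, taken with blocks of period at most $\per(U_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The block $U_{i+1}$ is anchored in $U_i$ and differs from it, so it has smaller period. Hence it does not contain $U_i\cap U_{i-1}$, which proves (i). If $V_1$ begins before $I$, then it contains $U_1\cap I$, and so $V_1=U_1$. By (i), no other $V_j$ begins before $I$.

Let $J$ be the union in (ii). Suppose that a core $\alpha\subseteq J$ begins before $a$, and take the least $i$ such that $U_i$ contains the first position of $\alpha$. If $\alpha\not\subseteq U_i$, then $\per(U_i)<\per(\alpha)$, and $U_i\cap U_{i-1}$ lies in the interval $\alpha'$ obtained by removing the first position from $\alpha$. In the line of $\alpha$, the closure of $\alpha'$ therefore contains $\alpha$. By $S(\per(\alpha))$, the interval $\alpha'$ is long of the same period, a contradiction. This proves the statement about cores in $J$.

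Clearly $J\subseteq\cl_q(I)$. Suppose that a block $R$ is anchored in $J$ and begins before $J$. Then $R$ is anchored in $I$ or in a block of a cascade. If it is anchored in some $V_j\neq U_1$, then it has smaller period than $V_1$. In this case it ends before $b$, and so it is anchored in $I$. Hence there is a largest $i\geq 0$ such that $R$ is anchored in $U_i$. Then $U_{i+1}$ exists, it differs from $R$, and $\per(R)\leq\per(U_{i+1})$. So $R$ does not contain $U_{i+1}\cap U_i$. Thus $R\cap U_i\subseteq U_{i+1}$, contradicting the choice of $i$. This proves (ii).

Part (iii) follows from (i) and (ii). For (iv), note that the long intervals $U_i\cap U_{i-1}$ that are needed to reach $x$ all lie in $[x,b)$, by (i).
\end{proof}

In particular, the closure of a block $U$ involves only blocks of smaller period, and we denote it by $\cl(U)$. Every long interval of period $\per(U)$ in $\cl(U)$ lies in $U$, and its closure is $\cl(U)$. If $U_1$ exists, then $\cl_q(I)$ and $\cl(U_1)$ begin at the same position. We refer to an application of (iv), or of its mirror image, as a \emph{transfer}.

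\begin{lemma}\label{lem-ext}
In a line of period $q$, the closure of a finite interval extends it by fewer than $q$ positions on each side. Hence a long word of period $q$ has length greater than $(n-2)q$.
\end{lemma}

\begin{proof}
If $\cl(U_1)$ contains $a-q$, then it contains $(U_1\cap I)-q$. This long interval therefore lies in $U_1$, and so $|U_1|\geq q+\per(U_1)$, which is impossible.
\end{proof}

\begin{prop}\label{prop-main}
Let $T$ be a line of period $q$.
\begin{enumerate}[\rm (a)]
\item No block of $T$ is large.
\item If $I$ is a finite interval, $\cl(I)=[a',b')$, and $b'-a'\geq 3q$, then $|I|>q$ and $\cl(I^-)\supseteq[a',b'-q)$. In particular, $I^-$ and $I^+$ are large.
\item No translate of $T$, other than $T$ itself, agrees with $T$ on a large interval.
\item $S(q)$ holds.
\item Every long interval of period $q$ in $T$ contains a copy of every block of $T$.
\item Let $X$ be a large interval of $T$, and let $w$ be a word agreeing with $T$ on $X$. Suppose that $X\subseteq\cl(R)$ for a block $R$ of $w$ whose line is a translate of $T$. Then $X\subseteq R$, and the line of $R$ is $T$.
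\end{enumerate}
\end{prop}

\begin{proof}
We assume that all six statements hold for lines of period less than $q$.

\medskip\noindent\textbf{(a)}
Suppose that $R=[a,b)$ is a block of $T$, with period $p$ and line $L$, and that $\cl(R)\supseteq[c-q,c+q)$ for some $c$. The part of $R$ before $c$ lies in $\cl(R-q)$, and the rest lies in $\cl(R+q)$. By (f) for $L$, neither part contains a large interval of $L$. Now $R^-$ and $R^+$ are large in $L$ by (b), and so is every interval of length $2p$. Hence
\begin{equation}\label{eq-c}
a+p<c<b-p\qquad\text{and}\qquad c<a+2p.
\end{equation}
If $n\geq 4$, then applying (b) twice shows that $[a+2p,b)$ is large in $L$, a contradiction. So $n=3$. Since $|R|>2p$, the theorem of Fine and Wilf shows that $q\neq 2p$.

Since $b-a<p+q$, we have $c<a+q$ and $c+q>b$. Let $U$ be the first block of the left cascade of $R+q$, and let $V$ be the first block of the right cascade of $R$. Then $c\in\cl(U)$ and $c+q-1\in\cl(V)$. Write $(U-q)\cap R=[a,u)$. This interval is long of period $r=\per(U)<p$. By (a) for $L$, it does not contain $R^-$, and so $u<b-p$. Symmetrically, $V\cap R\subseteq R^+$.

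\smallskip\emph{Case 1: $q<2p$.}
Put $d=q-p$. For $x\in R^-$ we have $T[x]=T[x+p]=T[x-d]$. So $[a-d,b-p)$ admits the period $d$, as does its translate $[a+p,b+d)$ by $q$. Let $D$ be the line, of period $d_0$ dividing $d$, that agrees with $T$ on $[a-d,b-p)$. Then $D[x]=T[x+p]$ for $x\in[a,b-p+d)$.

We claim that $R^-$ is long of period $d_0$. The periods of $U$ and $V$ are at most $d_0$, and the claim is immediate if either equals $d_0$. Otherwise we transfer the left cascade of $[a,u)$ and the right cascade of $V\cap R$ to $D$. This is possible because $c-q>a-d$ and $c+q<b+d$. It shows that the closure of $R^-$ in $D$ contains $[c-q,c+q-p)$, which has length $p+2d>3d_0$. The claim follows from $S(d_0)$. Since $d_0<p$, the large interval $R^-$ lies in a block of $L$, contrary to (a) for $L$.

\smallskip\emph{Case 2: $q>2p$.}
By symmetry we may assume that $\per(V)\leq r$. Since $L[a-1]\neq T[a-1]$, the interval $[a,u)$ is a block of $L$. Hence so are
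\[
W_1=[a+p,u+p)\qquad\text{and}\qquad W_2=[a+2p,u+2p).
\]
The block $W_1$ lies in the interior of $R$, so it is also a block of $T$. It is shorter than $U$, and its line is a translate of the line of $U$. By (f) for period $r$, the interval $W_1^+=[a+p+r,u+p)$ is not contained in $\cl(U)\supseteq[c,u+q)$. Also, $[a,u)$ and $W_1$ share fewer than $r$ positions. Thus
\begin{equation}\label{eq-u}
u<a+p+r<c.
\end{equation}

Let $\alpha$ be a core of period $r$ in $[a,u)$. If $\alpha+2p\subseteq R$, then this core lies in $\cl(U)$ by~\eqref{eq-c}, and hence in $U$. Otherwise the core $\alpha+q$ ends after $b$. It lies in $\cl(R)$ by~\eqref{eq-u}, and so Lemma~\ref{lem-cascade}(ii) gives $V=U$. In this case $U\cap R$ and $W_2\cap R$ both end at $b$ and have length at least $r$, by~\eqref{eq-c} and~\eqref{eq-u}.

In either case $U$ is anchored in $R$, and $U\cap R=W_2\cap R$. But $U$ ends at $u+q$, which is after the end of $W_2$. So $U$ extends beyond $b$, and therefore $U=V$. It follows that $c-1\in\cl([a,u))$ and $c\in\cl(W_2\cap R)$ in $T$. By transfer the same holds in $L$. Translating by $p$, we find that the closure of $W_1$ in $L$ contains $[c-p,c+p)$, contrary to (a) for $L$.

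\medskip\noindent\textbf{(b)}
Let $I=[a,b)$. Lemma~\ref{lem-ext} gives $|I|>q$. Suppose that $a'<a$, and let $\alpha$ be a core of period $\per(U_1)$ in $U_1\cap I$. By (a), $\cl(U_1)$ ends before $a'+2q$, and so $\alpha+q\subseteq\cl(I)$. If $\alpha+q\not\subseteq I$, then $\alpha+q\subseteq\cl(V_1)$ by Lemma~\ref{lem-cascade}(ii). Then $\cl(V_1)$ contains $\cl(U_1)+q$, and hence $[a'+q,b')$, contrary to (a). So $\alpha\subseteq I^-$, and $a'\in\cl(I^-)$. This conclusion is trivial if $a'=a$. Symmetrically $b'-1\in\cl(I^+)$, and $I^+=I^-+q$.

\medskip\noindent\textbf{(c)}
Suppose that $X$ is large and that $T[X+e]=T[X]$, where $0<e<q$. Then $|X|<q$, and so $\cl(X)$ contains $X+e$ or $X+e-q$. By symmetry we may assume that it contains $X+e$.

Let $p$ be the largest period of a block anchored in $X$. Let $\alpha$ be the core of period $p$ in $X$ that begins last, and let $U$ be its block. By Lemma~\ref{lem-cascade}(iii), the block of $\alpha+e$ is anchored in $X$. It therefore contains $\alpha$ and equals $U$. In particular, the line $K$ of $U$ admits the period $e$.

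If the position $x$ just before $U$ is in $X$, then $x+e\in U$, and $T[x]=T[x+e]=K[x]$. If the position $x$ just after $U$ is in $X$, then $x-e\in U\cap X$, and $T[x]=T[x-e]=K[x]$. Both contradict the maximality of $U$. So $X\subseteq U$, contrary to (a).

\medskip\noindent\textbf{(d)}
If $|\cl(I)|\geq nq$ and $I$ admits a period $e<q$, then $T[I^-+e]=T[I^-]$. This contradicts (b) and (c).

\medskip\noindent\textbf{(e)}
Let $I=[a,b)$ be long of period $q$. After translating by a multiple of $q$, a given block $U$ begins in $[a-q,a)$. If $U+q\not\subseteq I$, then $U\supseteq I^-$, contrary to (a) and (b).

\medskip\noindent\textbf{(f)}
By (c), it suffices to prove that $X\subseteq R$. Suppose, by symmetry, that $X$ begins before $R$. Then $X$ cannot contain $R$, since $R$ is maximal. Let $U_0=R$, let $U_1,U_2,\ldots$ be the left cascade of $R$, and take the largest $i$ such that $U_i$ does not end before $X$ does. Put $Y=X\cap U_i$. Either $Y=X$ or $U_{i+1}$ is anchored in $Y$. By transfer, the closure of $Y$ in $T$ contains $X$, and so $Y$ is large.

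If $i=0$, then $X$ contains the position just before $R$. So the line of $R$ is not $T$, contrary to (c). Hence $i\geq 1$. Let $K$ be the line of $U_i$, and let $p<q$ be its period. By (e) for smaller periods, $U_h\cap U_{h-1}$ contains a copy of $U_{h+1}\cap U_h$ for each $h\geq 1$. So $T$ has a block $U$ whose line is a translate of $K$.

By (a), $Y$ lies in no block of $T$. Since $Y$ agrees with $K$, every block anchored in $Y$ has period less than $p$. By Lemma~\ref{lem-cascade}(iii), no block $U+kq$ lies in $\cl(Y)=[y,y')$. Translate $U=[u,u')$ by a multiple of $q$ so that $y-q\leq u<y$. Then $u'+q>y'\geq y+2q$. So $Y$ lies in $U\cup(U+q)$ but in neither block, and hence $u'\in Y$. The blocks $U-q$ and $U$ share $[u,u'-q)$, which contains $y$. Thus $y<u+p$, and $U^+\subseteq[y,u')$.

Let $w'$ be the finite word that agrees with $T$ from $u$ to the end of $Y$, and then with $K$ for $np$ further positions. It has a block $R'\supseteq Y$ with line $K$. By transfer $y\in\cl(R')$, and so $U^+\subseteq\cl(R')$. By (f) for period $p$, the line of $U$ is $K$. But $K$ agrees with $T$ at $u'$, contradicting the maximality of $U$.
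\end{proof}

Lemmas~\ref{lem-cascade} and~\ref{lem-ext} now hold for every $q$.

\section{Shortest words}\label{sec-short}

A \emph{redex of period $q$} is a word obtained by extending a long word of period $q$ by $mq$ letters within its line. A \emph{reduction} deletes $mq$ consecutive letters from a redex. The result does not depend on which $mq$ consecutive letters of the surrounding block are deleted. A redex, or a reduction, is \emph{primary} if its line contains no redex of smaller period.

\begin{lemma}\label{lem-generate}
Every reduction preserves $\sim$, and the primary reductions generate $\sim$.
\end{lemma}

\begin{proof}
Let $T$ be a line of period $q$, and let $\theta$ be a congruence containing all reductions of period less than $q$. Call $[a,b)$ \emph{pumpable} if $T[a,b)\mathrel\theta T[a,b+mq)$. This notion is symmetric under reversal, and it passes to larger intervals.

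We first show that $I$ is pumpable if $\cl(I)$ is. Suppose that a block anchored in $[a,b)$ begins at $a'<a$. Lengthening its anchored part often enough gives $T[a,b)\mathrel\theta z\,T[a',b)$ for some word $z$. If $[a',b)$ is pumpable, then
\[
T[a,b+mq)\mathrel\theta z\,T[a',b+mq)\mathrel\theta z\,T[a',b)\mathrel\theta T[a,b).
\]
The assertion follows from this and its mirror image. Taking $\theta$ to be $\sim$ proves the first statement of the lemma, by induction on $q$.

Now let $\theta$ be generated by the primary reductions. We show by induction on $q$ that $\theta$ contains every reduction. This suffices: if $x$ is the $k$-th power of a primitive word, then $k$ reductions take $x^{n+m}$ to $x^n$. We may assume that $T$ contains a redex $gv$ of period $p<q$, where $v$ is long and $|g|=mp$. It is enough to show that every interval $I$ of length $nq$ is pumpable.

Since $|gv|<p+q$ and $|v|\geq p$, both $g$ and $v$ are shorter than $q$. Let $t=gs$ be the factor of $T$ of length $q$ beginning at the redex. Both $tt\cdots$ and $stt\cdots$ begin with $v$, and so $sv$ begins with $v$. Consequently:
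\begin{quote}
if $z$ is a prefix of $sv$ and $|sz|\geq|v|$, then $t^kz$ reduces to $s^kz$ for every $k$, by reductions of period $p$.
\end{quote}

If $I$ begins inside an occurrence of the prefix $g$ of $t$, then $I$ contains the following $v$. So $\cl(I)$ contains that whole occurrence of $g$, and we may move $I$ to begin there. Hence we may assume that $T[I]=xt^{n-1}gy$, where $s=yx$.

If $|gy|<|v|$, put $z=gy$, which is a prefix of $v$ with $|sz|\geq q$. If $|gy|\geq|v|$, then $\cl(I)$ contains the last occurrence of $gv$. We then enlarge $I$ to carry $xt^{n-1}gz$, where $z$ is the longer of $y$ and $v$, and note that $gz$ reduces to $z$. In both cases $T[I]$ reduces to $xs^{n-1}z$, and its extension by $mq$ letters reduces to $xs^{n-1+m}z$. The word $xs^{n-1}z$ admits the period $|s|<q$ and has length at least $n|s|$. By induction these two words are $\theta$-related.
\end{proof}

\begin{thm}[cf.~\cite{Lago,Guba1,Guba2}]\label{thm-shortest}
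Every class of $\sim$ has a unique shortest word, and this is the only word of the class containing no redex.
\end{thm}

\begin{proof}
A word containing a redex is not shortest. By Lemma~\ref{lem-generate} and Newman's lemma~\cite{New}, it therefore suffices to show that primary reductions are locally confluent.

Let $I$ and $I'$ be primary redexes of a word, with periods $q\geq p$, and let $R$ be the block of $I'$. If $I\subseteq R$, then the two reductions give the same word. Otherwise $R\not\subseteq I$, because $I$ is primary. By symmetry, suppose that $I$ begins before $R$ and ends before $R$ does. We perform the two reductions by deleting the first $mq$ letters of $I$ and the last $mp$ letters of $R$. Let $I_0$ and $R_0$ be the long intervals that remain.

Since $I_0\not\subseteq R$, the first deletion leaves $R$ intact. The second deletion either leaves $I$ intact, or cuts $I_0$ down to an interval $I_1$ containing $R_0$. In the latter case $p<q$, and the closure of $I_1$ in the line of $I$ contains $I_0$. So $I_1$ is long of period $q$, by $S(q)$. Thus each reduction can be applied after the other, and both orders give the same word.
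\end{proof}

\section{A test for long words}\label{sec-test}

The algorithm deals with periods in increasing order, in rounds. The round starting at $Q$ deals with the periods in
\[
\Pi_Q=\{Q\}\quad\text{if }n=3,\qquad\qquad \Pi_Q=\{Q,Q+1,\ldots,\lfloor 3Q/2\rfloor\}\quad\text{if }n\geq 4.
\]
Throughout this section $w$ is a finite word of length at most $N$, and $Q\leq N$.

\begin{lemma}\label{lem-round}
\begin{enumerate}[\rm (i)]
\item A long word with period in $\Pi_Q$ admits no other period in $\Pi_Q$.
\item Every block of a line with period in $\Pi_Q$ has period less than $Q$.
\item The sum of $|R|-\per(R)$, over all blocks $R$ of $w$ with period in $\Pi_Q$, is $O(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (ii) follows from (i), and (i) is trivial for $n=3$. For $n=3$, the intervals $R^-$ in (iii) are pairwise disjoint.

Let $n\geq 4$, and let $I=[a,b)$ be long with period $q\in\Pi_Q$. Applying Proposition~\ref{prop-main}(b) twice shows that $X=[a,b-2q)$ is large. If $q'\in\Pi_Q$ and $q'\neq q$, then $q'<2q$ and $X+q'\subseteq I$. By Proposition~\ref{prop-main}(c), the interval $[a,b-2q+q')$ does not admit the period $q'$. This proves (i).

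Now let $[a',b')$ and $[a,b)$ be distinct blocks with periods $q',q\in\Pi_Q$, where $a'\leq a$. If $q'\neq q$, then $b'<b-2q+q'\leq b-Q/2$. If $q'=q$, then $b'<a+q<b-q$, by Lemma~\ref{lem-ext}. So there are at most $2N/Q+1$ such blocks, and none contains another. Consecutive ones share fewer than $3Q$ positions, and so their total length is $O(N)$.
\end{proof}

For each position $x$ of $w$ we define:
\begin{itemize}
\item $\lambda_Q(x)$ is the least $b$ such that, for some $p<Q$, the interval $[x+1,b)$ is long of period $p$ and $[x,b)$ has period $p$;
\item $\kappa_Q(x)$ is the greatest $a$ such that, for some $p<Q$, the interval $[a,x)$ is long of period $p$ and $[a,x+1)$ has period $p$.
\end{itemize}
The values are $\infty$ and $-\infty$, respectively, if there is no such interval.

\begin{lemma}\label{lem-query}
Given $\lambda_Q$, $\kappa_Q$, and $O(N)$ intervals of $w$, the closures $\cl_Q$ of all these intervals can be computed in $O(N)$ time.
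\end{lemma}

\begin{proof}
By Lemma~\ref{lem-cascade}(i) and (ii), $\cl_Q([a,b))$ begins just after the last position $x<a$ with $\lambda_Q(x)>b$, or at the start of $w$ if there is none. Bucket sort the positions by $\lambda_Q$ and the intervals by their right ends. Let $b$ increase, and mark $x$ when $b$ reaches $\lambda_Q(x)$. Each interval then requires the nearest unmarked position on its left. This is the disjoint set union problem on a path, which Gabow and Tarjan~\cite{GT} solve in linear time. The right ends of the closures are found symmetrically.
\end{proof}

A \emph{candidate of period $q\in\Pi_Q$} is a maximal interval $R=[c,d)$ of $w$ admitting the period $q$, such that $|R|>(n-2)q$ and $w[c,c+q)$ is primitive. Every block with period in $\Pi_Q$ is a candidate. For $c\leq a<d-q$ and $c+q<b\leq d$, define
\begin{align*}
\ell(a)&=\bigl|\cl_Q([a+q,d))\cap[c,a+q)\bigr|,\\
r(b)&=\bigl|\cl_Q([c,b-q))\cap[b-q,d)\bigr|,
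\end{align*}
where the closures are taken in $w$. These numbers measure, inside $w$, the letters that can be supplied at the two ends of $[a,b)$. They do so by looking one period further in.

\begin{prop}\label{prop-test}
Let $R$ be a candidate of period $q$, and let $I=[a,b)\subseteq R$ satisfy $|I|>q$. Then $I$ is long of period $q$ if and only if
\begin{equation}\label{eq-test}
|I|+\ell(a)+r(b)\geq nq.
\end{equation}
\end{prop}

\begin{proof}
Let $T$ be the line of period $q$ agreeing with $w$ on $R$. By Lemma~\ref{lem-round}(ii), cascades can be transferred in both directions between $T$ and $w$, within $R$. By Lemma~\ref{lem-ext}, the closure of $[a+q,d)$ in $T$ begins inside $R$. So $\ell(a)<q$ is exactly the amount by which the closure in $T$ extends $[a+q,d)$ to the left, and equally $[a,d-q)$. Symmetrically, $r(b)<q$ is the amount by which it extends $[c+q,b)$ to the right.

Suppose that $I$ is long of period $q$. By Proposition~\ref{prop-main}(b), $\cl(I)$ extends $I$ to the left no further than $\cl(I^-)$ does. Since $I^-\subseteq[a,d-q)$, this extension is at most $\ell(a)$. Symmetrically, the extension on the right is at most $r(b)$, and~\eqref{eq-test} follows.

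Conversely, suppose that~\eqref{eq-test} holds. If $\ell(a)>0$, let $U$ be the first block of the left cascade of $[a,d-q)$ in $T$. Then $\cl(U)$ begins at $a-\ell(a)$. By Proposition~\ref{prop-main}(a), it ends before
\[
a-\ell(a)+2q\leq b+r(b)-q<b.
\]
So $U$ is anchored in $I$, and $\cl(I)$ contains $a-\ell(a)$. Symmetrically it contains $b+r(b)-1$. Hence $|\cl(I)|\geq nq$, and $S(q)$ applies.
\end{proof}

\section{The normal form algorithm}\label{sec-alg}

\subsection{Statement of the algorithm}

The algorithm keeps the current word $w$ and two arrays of the same length. The arrays hold the offsets $\lambda(x)-x$ and $x-\kappa(x)$, so that their entries need not be adjusted when segments are deleted.

\medskip
\noindent\textbf{NormalForm}$(w)$
\begin{enumerate}[\rm 1.]
\item Set $Q\gets 1$, and set all offsets to $\infty$.
\item If $Q>|w|$, then return $w$.
\item List the candidates with period in $\Pi_Q$. Keep those $R$ for which~\eqref{eq-test} holds with $I=R$.
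\item For every remaining $R=[c,d)$, compute all values of $\ell$ and $r$. From these, find for each $a$ the least $b=\beta(a)$, and for each $b$ the greatest $a=\gamma(b)$, such that $[a,b)\subseteq R$ has length greater than $\per(R)$ and satisfies~\eqref{eq-test}, whenever these exist.
\item For every such $R$, and wherever the values are defined, set
\[
\lambda(a-1)\gets\min\{\lambda(a-1),\beta(a)\}\ \text{ for }a>c,\qquad
\kappa(b)\gets\max\{\kappa(b),\gamma(b)\}\ \text{ for }b<d.
\]
\item For every such $R$, let $e(R)$ be the largest multiple of $m\per(R)$ that is at most $d-\beta(c)$. Delete the \emph{first} $e(R)$ positions of each $R$ from $w$ and from the array for $\lambda$. Delete the \emph{last} $e(R)$ positions of each $R$ from the array for $\kappa$.
\item Set $Q\gets 1+\max\Pi_Q$, and go to step 2.
\end{enumerate}

\subsection{Equivalence and minimality}

\begin{prop}\label{prop-correct}
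Whenever step 2 is reached, $w$ is equivalent to the input, $w$ contains no redex of period less than $Q$, and the arrays represent $\lambda_Q$ and $\kappa_Q$. Hence \textbf{NormalForm} returns the shortest word equivalent to its input.
\end{prop}

\begin{proof}
The three assertions hold when $Q=1$. Suppose that they hold at the start of a round, and put $Q'=1+\max\Pi_Q$. By Proposition~\ref{prop-test}, step 3 finds exactly the blocks with period in $\Pi_Q$. After step 5 the arrays represent $\lambda_{Q'}$ and $\kappa_{Q'}$.

Consider the effect of shortening a single one of these blocks $R$ by $e(R)$ letters, giving a word $w'$ and a block $R_0$ of $w'$. This is a sequence of reductions, and so $w'\sim w$. By the choice of $e(R)$, the block $R_0$ contains no redex of period $\per(R)$.

The prefix of $w'$ ending with $R_0$ is also a prefix of $w$. The suffix of $w'$ beginning with $R_0$ is also a suffix of $w$. By Lemma~\ref{lem-round}(i), an interval of $w'$ with period less than $Q'$ that contains $R_0$ has period $\per(R)$, and so equals $R_0$. Likewise, an interval of $w$ with period less than $Q'$ that contains the first or the last $|R_0|$ positions of $R$ lies in $R$. We draw three conclusions.

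First, every interval of $w'$ with period less than $Q'$ lies in the common prefix or in the common suffix. So $w'$ contains no redex of period less than $Q$.

Second, any other block with period in $\Pi_Q$ neither contains nor is contained in $R$ or $R_0$. It therefore lies, together with its neighbouring letters, in the common prefix or in the common suffix. Hence the other blocks of $w$ and of $w'$ with period in $\Pi_Q$ correspond to one another, and carry the same words. The shortenings of two different blocks commute, since we may shorten the left one at its beginning and the right one at its end.

Third, if $x$ is in the common suffix, then the offset of $\lambda_{Q'}(x)$ depends only on that suffix. If $x$ is before $R$, then in both words the intervals defining $\lambda_{Q'}(x)$ lie in the common prefix. So the array for $w'$ is obtained from the array for $w$ by deleting the first $e(R)$ positions of $R$. Symmetrically, the array for $\kappa_{Q'}$ is obtained by deleting the last $e(R)$ positions of $R$.

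The first $e(R)$ positions of $R$ lie before the next block with period in $\Pi_Q$, and the last $e(R)$ positions lie after the previous one. Thus step 6 has the same effect as shortening the blocks one at a time, from left to right for $\lambda$, and from right to left for $\kappa$. Afterwards there is no redex of period less than $Q'$, and the arrays are correct.

When $Q>|w|$, the word $w$ contains no redex at all, and Theorem~\ref{thm-shortest} applies.
\end{proof}

\subsection{Complexity}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By sorting, in $O(N\log N)$ time, we may assume that the letters are integers at most $N$. If $n>N+2$ or $m>N$, then $w$ contains no redex. So we may also assume that $n$ and $m$ are $O(N)$.

We show that each round takes $O(N)$ time and space. A \emph{maximal repetition} is an interval whose length is at least twice its period, and which cannot be extended with the same period. A word of length $N$ over such an alphabet has fewer than $N$ maximal repetitions, and they can be listed, with their periods, in $O(N)$ time~\cite{KK,Runs}.

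If $n\geq 4$, then every candidate is a maximal repetition. If $n=3$, then one scan comparing $w[x]$ with $w[x+Q]$ finds the maximal intervals that admit the period $Q$ and have length greater than $Q$. Such an interval fails to be a candidate precisely when it is a maximal repetition whose period is a proper divisor of $Q$. In both cases there are at most $N$ candidates, and they are found in $O(N)$ time.

Step 3 requires two closures for each candidate. Step 4 requires $2(|R|-\per(R))$ closures for each block $R$, which is $O(N)$ in total by Lemma~\ref{lem-round}(iii). Lemma~\ref{lem-query} computes each of these two batches in $O(N)$ time. Being long passes to larger subintervals of $R$, and so $\beta$ and $\gamma$ are non-decreasing. They can therefore be found by moving two pointers, in $O(|R|-\per(R))$ time. Steps 5 and 6 take $O(N)$ time.

There are $O(\log N)$ rounds if $n\geq 4$, and at most $N$ rounds if $n=3$. Together with Proposition~\ref{prop-correct}, this proves the statement about shortest words. By Theorem~\ref{thm-shortest}, two words are equivalent if and only if \textbf{NormalForm} returns the same word for both.
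\end{proof}

We finish by running the algorithm on the word from~\eqref{eq-example}.

\begin{ex}
Let $n=3$, $m=1$, and $w=bababac(abababac)^3$, with positions $0,\ldots,30$. In the round $Q=2$ the blocks are $[0,6)$, $[7,14)$, $[15,22)$, and $[23,30)$. None of them is shortened, but step 5 records, among other values, that $\lambda(7)=14$ and $\kappa(13)=7$.

The next block is $R=[0,31)$, found in the round $Q=8$. The closure of $[8,31)$ begins at $7$, and so $\ell(0)=1$. Also $r(22)=r(23)=0$. Hence $[0,23)$ satisfies~\eqref{eq-test} and $[0,22)$ does not. So $\beta(0)=23$ and $e(R)=8$. No later round changes the word, and the algorithm returns $bababac(abababac)^2$.
\end{ex}

\end{document}
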